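\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathbf f}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title[Tian's theorem in the semi-positive case]{A short proof of Tian's
theorem for semi-positive line bundles on a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marinescu and Savale showed that the Fubini-Study forms induced by powers of a
semi-positive line bundle on a compact Riemann surface converge uniformly to the
curvature, at the rate $k^{-1/3}$, if the curvature vanishes only to finite
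order. We deduce this directly from H\"ormander's estimate and Taylor's formula.
The proof needs no condition on the order of vanishing and gives the optimal
rate $k^{-1/2}$. The same method gives a short proof of their Bergman kernel
expansion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The holomorphic sections of a high power of an ample line bundle embed the base
in a projective space. One of the basic facts of geometric quantization is that
these embeddings recover the curvature of the bundle in the semiclassical limit.
For positive curvature this is a theorem of Tian \cite{Tian}. Marinescu and
Savale \cite{MS} extended it to semi-positive curvature on a Riemann surface,
building on their Bergman kernel expansion \cite{MS0}. This article gives a
simpler proof of their approximation theorem and, independently, of the
expansion.

To formulate the results, let $Y$ be a compact connected Riemann surface with a
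Hermitian metric of area form $\omega$. Let $(L,h^L)$ be a Hermitian holomorphic
line bundle and $(F,h^F)$ a Hermitian holomorphic vector bundle on $Y$, all
metrics being smooth. Our standing assumption on the curvature of $L$ is
\begin{equation}\label{eq:hyp}
iR^L=\tau\,\omega,\qquad \tau\ge0,\qquad \tau\not\equiv0 .
\end{equation}
It holds in the setting of \cite{MS}, where $\tau\geq0$ vanishes to finite order
at every point. We write $\Pi_k$ for the orthogonal projector onto
$H^0(Y;F\otimes L^k)$ and $\Pi_k(y,y)$ for its kernel on the diagonal. For $F$
of rank one, $\Phi_k:Y\to\mathbb P[H^0(Y;F\otimes L^k)^*]$ is the Kodaira map
and $\omega_{FS}$ is the Fubini-Study form defined by the $L^2$ product. The
main theorem is the following.

\begin{thm}\label{thm:Tian}
Assume \eqref{eq:hyp} and let $F$ be a line bundle. There is $C>0$ such that,
for all large $k$, the map $\Phi_k$ is defined on all of $Y$ and
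\begin{equation}\label{eq:main}
\Big|\frac1k\Phi_k^*\omega_{FS}-\frac{i}{2\pi}R^L\Big|(y)
\le\frac{C}{k\tau(y)+\sqrt k},\qquad y\in Y.
\end{equation}
In particular the left side is $O(k^{-1/2})$ uniformly on $Y$.
\end{thm}

This contains \cite[Theorem 2]{MS}, which gives $O(k^{-1/3})$ under the finite
order hypothesis. The exponent $1/2$ cannot be improved even under that
hypothesis, see Example \ref{ex:sharp}.

Our second result is the expansion \cite[Theorem 1]{MS}. It is not used in the
proof of Theorem \ref{thm:Tian}.

\begin{thm}\label{thm:exp}
Assume \eqref{eq:hyp}, let $F$ have any rank, and suppose that $\tau$ vanishes
to finite order $r-2\ge0$ at $y$. There are $c_j(y)\in\operatorname{End}(F_y)$
such that
\begin{equation}\label{eq:exp}
\Pi_k(y,y)=k^{2/r}\sum_{j=0}^Nc_j(y)k^{-2j/r}+O(k^{-2N/r}),
\qquad\forall N\in\mathbb N.
\end{equation}
The coefficient $c_0(y)$ is positive. It is the value at the origin of the model
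Bergman kernel on $T_yY$ whose curvature is the first non-zero jet of $R^L$.
\end{thm}

In the positive case the full expansion is due to Catlin \cite{Cat} and Zelditch
\cite{Zel}. In the semi-positive case, the proof in \cite{MS0,MS} starts from
the Rothschild-Stein subelliptic estimate on the circle bundle. It derives a
spectral gap, localizes by finite propagation speed, and expands a resolvent.
Since \eqref{eq:exp} is not uniform in $y$, the approximation theorem then needs
further estimates on the derivatives of the kernel, with a different rescaling
for each jet of the curvature. Chiang \cite{Chiang} has recently extended the
expansion to higher dimensions through resolvent estimates and the
Helffer-Sj\"ostrand formula, and has shown that finite order is needed only at
the point $y$. B{\l}ocki and Darvas \cite{BD} obtain two-sided bounds on the
Fubini-Study forms from Bergman's extremal formula \eqref{eq:extremal}, for
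curvature with a positive lower bound. They estimate its numerator and
denominator separately.

Our proof of Theorem \ref{thm:Tian} has two cases, whatever the zero set of
$\tau$ may be. Where $\tau\gg k^{-1/2}$, Glaeser's inequality
$|d\tau|\le C\sqrt\tau$ \cite{Gl} shows that the usual Gaussian model still
applies. Elsewhere we only need an upper bound for the quotient
\eqref{eq:extremal}. Dividing by a local coordinate turns a competitor for its
numerator into one for its denominator, so the size of neither has to be known.
This observation replaces all the analysis at degenerate points.

The other ingredients are borrowed. The Gaussian case is a version of Tian's
peak section method \cite{Tian}. Combining a local reproducing formula with
H\"ormander's estimate is the strategy of Berman, Berndtsson and Sj\"ostrand
\cite{BBS}. Applying that estimate to a slightly more positive metric is a
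standard device, used for instance in \cite{DMM}. The rescaling and the parity
argument in the proof of Theorem \ref{thm:exp} come from \cite{DLM,MS0}. We do
not revisit the results of \cite{MS} on Toeplitz operators, random sections and
torsion.

The article is arranged as follows. Section \ref{sec:prelim} sets up local
weights and the $L^2$ estimate. Section \ref{sec:unif} treats the two cases
above, and Section \ref{sec:FS} combines them to prove Theorem \ref{thm:Tian}.
Section \ref{sec:exp} proves Theorem \ref{thm:exp}, using facts on the model
operator that are established in Appendix \ref{sec:model}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is large. Until the end of Section \ref{sec:FS} all constants
are independent of $k$ and of $y\in Y$.

By translating and dilating the charts of a finite atlas, we obtain for each $y$
a holomorphic coordinate $z$ centered at $y$ and holomorphic frames of $L$ and
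$F$, defined near the closure of $\DD=\{|z|<1\}$. In these the metrics and their
inverses are bounded in every $C^\ell$, uniformly in $y$. We denote Lebesgue
measure by $dA$. We fix a radial $\chi\in C_c^\infty(\DD;[0,1])$ equal to $1$
for $|z|\le\frac12$.

\subsection{Local weights}

Let $F$ be a line bundle. A section $s$ of $F\otimes L^k$ is given on $\DD$ by a
function $f$, and
\[
|s|^2\omega=|f|^2e^{-\Psi}dA,\qquad \Psi=k\phi+\psi .
\]
Here $e^{-\phi}$ is the squared length of the frame of $L$, while $\psi$
accounts for $h^F$ and $\omega$. Thus $R^L=q\,dz\wedge d\bar z$, where
$q=\phi_{z\bar z}\geq0$ is comparable to $\tau$. We multiply the frames by
exponentials of cubic polynomials so as to remove the terms $z^j,\bar z^j$,
$0\le j\le3$, from the Taylor series of $\phi$ and $\psi$. Then
\begin{equation}\label{eq:Taylor}
\Psi=\lambda|z|^2+2\operatorname{Re}(bz^2\bar z)+O(k|z|^4),
\qquad\lambda=kq(0)+O(1),
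\end{equation}
with $b=\frac k2q_z(0)+O(1)$. The derivatives of order $j\le2$ of the remainder
are $O(k|z|^{4-j})$.

In the direction of steepest descent of $q$ one has
$0\le q(z)\le q(0)-|dq(0)||z|+C|z|^2$. Taking $|z|=c\sqrt{q(0)}$, or letting
$z\to0$ if $q(0)=0$, gives Glaeser's inequality $|dq(0)|\le C\sqrt{q(0)}$. Hence
\begin{equation}\label{eq:b}
|b|^2\le Ck(|\lambda|+1).
\end{equation}

Let $\ff=(f_\alpha)$ be the vector of functions representing an orthonormal
basis of $H^0(Y;F\otimes L^k)$. Then $\Pi_k(y,y)$ is comparable to
\[
|\ff(0)|^2=\sup\{|f(0)|^2:\|s\|\le1\},
\]
where the supremum, here and below, is over holomorphic sections. Away from base
points $\Phi_k^*\omega_{FS}=\frac i{2\pi}\partial\db\ln|\ff|^2$. Its value at
$y$ is therefore $\frac i{2\pi}\gamma\,dz\wedge d\bar z$, with
\begin{align}
\gamma&=\frac{|\ff(0)|^2|\ff'(0)|^2-|\langle\ff'(0),\ff(0)\rangle|^2}{|\ff(0)|^4}
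\label{eq:gamma}\\
&=\frac{\sup\{|f'(0)|^2:\|s\|\le1,\ f(0)=0\}}{\sup\{|f(0)|^2:\|s\|\le1\}}.
\label{eq:extremal}
\end{align}
The two expressions agree because the numerator of \eqref{eq:extremal} is the
squared length of the component of $\ff'(0)$ orthogonal to $\ff(0)$.

\subsection{The $L^2$ estimate}

We use H\"ormander's theorem \cite{Hor} in the following form
\cite[Th\'eor\`emes 4.1, 5.1]{Dem}. Let $E$ be a Hermitian holomorphic vector
bundle on $Y$, and let $\eta$ be a real function which is smooth apart from at
most one pole of the form $\log|z|^2$. Suppose that away from the pole
\begin{equation}\label{eq:curv}
iR^{E\otimes K_Y^*}+i\partial\db\eta\ge\kappa\,\omega
\end{equation}
for a continuous function $\kappa>0$ on $Y$. Then an $E$-valued $(0,1)$-form
$\alpha$ can be written as $\db u$ with
\[
\int_Y|u|^2e^{-\eta}\omega\le\int_Y\kappa^{-1}|\alpha|^2e^{-\eta}\omega,
\]
provided the right side is finite.

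\begin{lem}\label{lem:L2}
Let $F$ have any rank and let $e$ be a smooth section of $F\otimes L^k$. Then
\begin{equation}\label{eq:L2a}
\|e-\Pi_ke\|^2\le C\int_Y\frac{|\db e|^2}{k\tau+1}\,\omega .
\end{equation}
If $e$ is supported in $\DD$ and holomorphic near $y$, there is a holomorphic
section $\tilde e$ with
\begin{equation}\label{eq:L2b}
\tilde e(y)=e(y),\qquad
\|\tilde e-e\|^2\le C\int_{\DD}\frac{|\db e|^2}{|z|^2}\,\omega .
\end{equation}
\end{lem}

\begin{proof}
Let $\tau_0>0$ be the mean value of $\tau$, and solve
$i\partial\db\eta_0=(\tau_0-\tau)\omega$ on $Y$. Take $E=F\otimes L^k$ and
either $\eta=m\eta_0$ or $\eta=m\eta_0+\chi\log|z|^2$. In both cases the left
side of \eqref{eq:curv} is at least $\big((k-m)\tau+m\tau_0-C_0\big)\omega$,
with $C_0$ independent of $k,m,y$. Fix $m$ with $m\tau_0\ge C_0+1$. For
$k\ge2m$ we can then solve $\db u=\db e$ with $\kappa=\frac12(k\tau+1)$. The
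section $e-u$ is holomorphic, and the fixed bounded function $m\eta_0$ affects
only the constants.

The first weight gives \eqref{eq:L2a}, since $\|e-\Pi_ke\|\le\|u\|$. With the
second, $u$ is holomorphic near $y$ and $|u|^2|z|^{-2}$ is integrable there, so
$u(y)=0$. As $1\le e^{-\chi\log|z|^2}\le|z|^{-2}$ on $\DD$, the section
$\tilde e=e-u$ satisfies \eqref{eq:L2b}.
\end{proof}

\section{Uniform estimates on the Bergman kernel}\label{sec:unif}

In this section and the next $F$ is a line bundle. We begin with a rough bound,
which shows that there are no base points.

\begin{lem}\label{lem:rough}
One has $C^{-1}k^{-1}\le\Pi_k(y,y)\le Ck$.
\end{lem}

\begin{proof}
The weight $\Psi$ is bounded for $|z|\le k^{-1/2}$. The mean value inequality on
this disc gives $|f(0)|^2\le Ck\|s\|^2$, which is the upper bound. Applying
\eqref{eq:L2b} to the section given by $\chi(\sqrt k\,z)$ produces a holomorphic
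section with $f(0)=1$ and $\|s\|^2\le Ck$, which is the lower bound.
\end{proof}

Next we estimate $\gamma$ where the curvature is small.

\begin{lem}\label{lem:small}
For each $M\geq1$ there is $C_M$ such that $\lambda\le M\sqrt k$ implies
$0\le\gamma\le C_M\sqrt k$.
\end{lem}

\begin{proof}
Put $\rho=k^{-1/4}$. We have $|\lambda|\le C\rho^{-2}$, and so
$|b|\le C\rho^{-3}$ by \eqref{eq:b}. Thus \eqref{eq:Taylor} shows that
$|\Psi|\le C$ for $|z|\le2\rho$.

Let $s$ be holomorphic with $\|s\|\le1$ and $f(0)=0$, and put $g=f/z$. The
circular means of $|g|^2$ increase with the radius. Hence the integral of
$|g|^2$ over $|z|<\rho$ is at most its integral over $\rho<|z|<2\rho$. Since
$\Psi$ is bounded on both sets,
\[
\int_{\DD}|g|^2e^{-\Psi}dA
\le C\int_{\rho<|z|<1}\frac{|f|^2}{|z|^2}e^{-\Psi}dA\le C\rho^{-2}.
\]
Let $e$ be the section given by $\chi g$. Then $\db e$ is supported in
$|z|\ge\frac12$, where $|g|\le2|f|$, so the integral in \eqref{eq:L2b} is
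bounded. We obtain a holomorphic section of norm at most $C\rho^{-1}$ whose
value at $y$ is $g(0)=f'(0)$. Therefore $|f'(0)|^2\le C\rho^{-2}|\ff(0)|^2$, and
\eqref{eq:extremal} gives the claim.
\end{proof}

Where the curvature is large we compare $\Psi$ with its quadratic part.

\begin{lem}\label{lem:large}
There is $M\geq1$ such that $\lambda\ge M\sqrt k$ implies
$|\gamma-\lambda|\le Ck/\lambda$.
\end{lem}

\begin{proof}
Put $\eps=\sqrt k/\lambda\le1/M$ and $\zeta=\sqrt\lambda\,z$. By
\eqref{eq:Taylor} and \eqref{eq:b},
\[
\Psi=|\zeta|^2+\theta,\qquad\theta=\theta_3+O(\eps^2|\zeta|^4),
\]
where $\theta_3$ is a homogeneous cubic with coefficients $O(\eps)$. Since
$\lambda\le Ck$, for a small fixed $\delta>0$ the disc
$U=\{|\zeta|\le\delta/\eps\}$ lies in the chart, and on $U$
\begin{equation}\label{eq:theta}
|\theta|\le C\eps|\zeta|^3\le\tfrac12|\zeta|^2,\qquad
|\theta_{\bar\zeta}|\le C\eps|\zeta|^2,\qquad
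|\theta_{\zeta\bar\zeta}|\le\tfrac12 .
\end{equation}
The last inequality gives $\lambda/2\le\Psi_{z\bar z}\le C(k\tau+1)$ on $U$.

Let $\chi_\eps=\chi(\eps\zeta/\delta)$. For $j=0,1$ let $e_j$ be the smooth
section given by $\sqrt{\lambda/\pi}\,\chi_\eps\zeta^je^\theta$. In a scalar
product with $e_j$, the factor $e^\theta$ cancels the non-radial part of the
weight. So every holomorphic $s$ satisfies the exact identity
\begin{equation}\label{eq:repr}
\langle s,e_j\rangle=n_j\sqrt\pi\,\lambda^{-(j+1)/2}f^{(j)}(0),\qquad
n_j=\frac1\pi\int\chi_\eps|\zeta|^{2j}e^{-|\zeta|^2}dA(\zeta),
\end{equation}
and $n_j=1+O(\eps^2)$. Put $G_{ij}=\langle\Pi_ke_i,\Pi_ke_j\rangle$. By
\eqref{eq:repr} and Parseval's identity, \eqref{eq:gamma} becomes
\begin{equation}\label{eq:Gram}
\gamma=\lambda\,\frac{n_0^2}{n_1^2}\,
\frac{G_{00}G_{11}-|G_{01}|^2}{G_{00}^2}.
\end{equation}

It remains to compute $G$. By \eqref{eq:theta} we have
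$|\partial_{\bar\zeta}(\chi_\eps e^\theta)|\le C\eps(1+|\zeta|^2)e^\theta$.
Since $k\tau+1\ge\lambda/C$ on $U$, the estimate \eqref{eq:L2a} gives
\[
\|e_j-\Pi_ke_j\|^2\le C\eps^2\int_U(1+|\zeta|^2)^3e^{\theta-|\zeta|^2}dA(\zeta)
=O(\eps^2).
\]
Consequently
\[
G_{ij}=\langle e_i,e_j\rangle+O(\eps^2)
=\frac1\pi\int\chi_\eps^2\,\zeta^i\bar\zeta^j\,e^{\theta-|\zeta|^2}dA(\zeta)
+O(\eps^2).
\]
On $U$ we have
$e^\theta=1+\theta_3+O\big(\eps^2(|\zeta|^4+|\zeta|^6)e^{|\zeta|^2/2}\big)$. The
odd function $\theta_3$ contributes nothing when $i=j$. Hence
$G_{jj}=1+O(\eps^2)$ and $G_{01}=O(\eps)$. For $M$ large, \eqref{eq:Gram} now
gives $\gamma=\lambda(1+O(\eps^2))=\lambda+O(k/\lambda)$.
\end{proof}

\section{Induced Fubini-Study metrics}\label{sec:FS}

\begin{proof}[Proof of Theorem \ref{thm:Tian}]
The Kodaira map is defined everywhere by Lemma \ref{lem:rough}. The left side of
\eqref{eq:main} is at most
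\[
C\Big|\frac\gamma k-q(0)\Big|\le C\,\frac{|\gamma-\lambda|+1}k .
\]
Take $M$ from Lemma \ref{lem:large}. If $\lambda\ge M\sqrt k$, this is
$O(1/\lambda)$ by that lemma, and $k\tau(y)+\sqrt k\le C\lambda$. If
$\lambda\le M\sqrt k$, it is $O(k^{-1/2})$ by Lemma \ref{lem:small}, and
$k\tau(y)+\sqrt k\le C\sqrt k$.
\end{proof}

The bounds on potentials in \cite[Section 4]{MS} also follow, with better
exponents for the derivatives. The normalized potential of the induced metric
differs from that of $h^L$ by $u_k(y)=\frac1k\ln\Pi_k(y,y)$, and
\begin{equation}\label{eq:pot}
\frac1k\Phi_k^*\omega_{FS}-\frac i{2\pi}R^L
=\frac i{2\pi}\Big(\partial\db u_k+\frac1kR^F\Big).
\end{equation}

\begin{cor}
Uniformly on $Y$,
\[
u_k=O(k^{-1}\ln k),\qquad du_k=O(k^{-3/4}\ln k),\qquad
\partial\db u_k=O(k^{-1/2}).
\]
\end{cor}

\begin{proof}
The first bound is Lemma \ref{lem:rough}. The third follows from Theorem
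\ref{thm:Tian} and \eqref{eq:pot}. For the second, use the interior estimate
$|du(0)|\le C(\rho^{-1}\sup|u|+\rho\sup|\Delta u|)$ on a disc of radius $\rho$
\cite[Theorem 3.9]{GT}, with $\rho=k^{-1/4}$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $Y=\mathbb{CP}^1$ be the round sphere, let $F$ be trivial, and give
$L=\mathcal O(1)$ the weight $\phi=\frac12\ln(1+|z|^4)$; compare
\cite[Section 6]{MS}. The curvature is semi-positive and vanishes only at $0$
and $\infty$, to order two. The monomials are orthogonal, so at $z=0$
\[
\gamma=\frac{\|1\|^2}{\|z\|^2}
=\frac{\int_0^\infty(1+x^2)^{-k/2}(1+x)^{-2}\,dx}
{\int_0^\infty x\,(1+x^2)^{-k/2}(1+x)^{-2}\,dx}\sim\sqrt{\frac{\pi k}2},
\]
by the substitution $x\mapsto x/\sqrt k$ and dominated convergence. As $R^L$
vanishes at this point, the rate $k^{-1/2}$ is attained.
\end{example}

\section{Bergman kernel expansion}\label{sec:exp}

As in Lemma \ref{lem:large}, we start from a smooth section that represents
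evaluation at $y$ exactly. Adding a term in the range of $\db^*$ preserves this
property. We choose that term to make the sum holomorphic to high order.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Dilate $z$ so that $\omega=dA$ at $y$; we still write $\chi$ for a cutoff
supported in the chart and equal to $1$ near $y$. After removing harmonic terms
by a change of frame of $L$, we have $\phi=P+O(|z|^{r+1})$ with $P$ a real
homogeneous polynomial of degree $r$. Here $P_{z\bar z}$ is the first non-zero
Taylor term of $q$. It is thus non-negative, and $r$ is even. In a holomorphic
frame of $F$ that is orthonormal at $y$,
\[
|s|^2\omega=|e^{-k\phi/2}wf|^2dA,
\]
where $w$ is a smooth positive Hermitian matrix with $w(0)=I$.

Put $t=k^{-1/r}$ and $z=t\zeta$. Fix $\xi\in F_y$ and a real radial
$\beta\in C_c^\infty(\CC)$ with $\int\beta\,dA=1$, and set
\[
S_t(\zeta)=e^{-t^{-r}\phi(t\zeta)/2}\,w(t\zeta),\qquad
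D_t=S_t\circ\partial_{\bar\zeta}\circ S_t^{-1},\qquad
p_t=\beta S_t^{-1}\xi .
\]
Taylor's formula gives $D_t\sim\sum_{j\geq0} t^jD_j$, where
$D_0=\partial_{\bar\zeta}+\frac12P_{\bar\zeta}$ and the other $D_j$ are
polynomial matrices. The remainder after order $N$ is a matrix function which,
with its first derivatives, is $O(t^{N+1}(1+|\zeta|)^{N+r})$ on the chart.
Likewise $p_t$ has a Taylor expansion in $C_c^\infty$. Adjoints are taken with
respect to $dA(\zeta)$.

Consider the equation of formal power series
\begin{equation}\label{eq:formal}
D_t\Big(p_t+D_t^*\sum_{j\ge0}t^jv_j\Big)=0
\end{equation}
for Schwartz functions $v_j$. Its coefficient of $t^j$ equates $D_0D_0^*v_j$
with a Schwartz function determined by $\xi$ and $v_0,\dots,v_{j-1}$. By
Proposition \ref{prop:model}(a) there is a unique solution. Let $\sum t^jg_j$ be
the series in parentheses; its coefficients are linear in $\xi$. The
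substitution $(t,\zeta)\mapsto(-t,-\zeta)$ fixes $S_t$ and $p_t$ and changes the
sign of $D_t$. By uniqueness it changes the sign of $\sum t^jv_j$, and so
\begin{equation}\label{eq:parity}
g_j(-\zeta)=(-1)^jg_j(\zeta).
\end{equation}

For $N\geq1$ put $g=p_t+D_t^*\big(\chi(t\zeta)\sum_{j\le N}t^jv_j\big)$. The
$v_j$ are Schwartz functions and the Taylor remainders grow polynomially. Hence
in $L^2(\CC)$
\[
g=\sum_{j\le N}t^jg_j+O(t^{N+1}),\qquad D_tg=O(t^{N+1}).
\]
Let $e$ be the section given in the chart by $t^{-2}S_t^{-1}g$, extended by
zero. If $s$ is holomorphic, then $D_t(S_tf(t\zeta))=0$. Integration by parts
and the mean value property give
\begin{equation}\label{eq:repr2}
\langle s,e\rangle=\int\langle S_tf(t\zeta),g\rangle\,dA(\zeta)
=\int\beta\,\langle f(t\zeta),\xi\rangle\,dA(\zeta)=\langle f(0),\xi\rangle .
\end{equation}
Thus $\langle\Pi_k(y,y)\xi,\xi\rangle=\|\Pi_ke\|^2$ by Parseval's identity. Now
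$\|e\|^2=t^{-2}\|g\|^2$, while \eqref{eq:L2a} gives
$\|e-\Pi_ke\|^2\le Ct^{-4}\|D_tg\|^2=O(t^{2N-2})$. Therefore
\[
t^2\langle\Pi_k(y,y)\xi,\xi\rangle
=\sum_{j\le N}t^j\sum_{i=0}^j\langle g_i,g_{j-i}\rangle+O(t^{N+1}).
\]
The terms with $j$ odd vanish by \eqref{eq:parity}. Since $N$ is arbitrary,
polarization in $\xi$ yields \eqref{eq:exp}.

Finally, $g_0=\beta e^{P/2}\xi+D_0^*v_0$ lies in
$\ker D_0\cap L^2=\{e^{-P/2}f\in L^2:f\text{ entire}\}$, which is the model
Bergman space. The computation \eqref{eq:repr2}, with $S_0=e^{-P/2}$ in place of
$S_t$ and $f(\zeta)$ in place of $f(t\zeta)$, shows that $g_0$ represents
$\langle f(0),\xi\rangle$ on this space. As
$\langle c_0(y)\xi,\xi\rangle=\|g_0\|^2$, this identifies $c_0(y)$ with the
model kernel at the origin. By Proposition \ref{prop:model}(b), $g_0\ne0$
whenever $\xi\ne0$.
\end{proof}

We also recover the familiar smooth convergence on the set $Y_2=\{\tau>0\}$,
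which is the remaining assertion of the approximation theorem as stated in
\cite[Section 4]{MS}.

\begin{cor}
Let $F$ be a line bundle. On compact subsets of $Y_2$, both $du_k$ and the form
\eqref{eq:pot} are $O(k^{-1})$ in every $C^\ell$ norm.
\end{cor}

\begin{proof}
Locally on $Y_2$ we can choose the coordinate and frames smoothly in $y$, with
$P=q(0)|\zeta|^2$. The inverse of $D_0D_0^*$ is continuous on Schwartz space by
the open mapping theorem. It depends on $y$ only through a dilation and a scalar
factor. So the $c_j$ are smooth, and the remainder $\mathcal R_N$ in
\eqref{eq:exp} is $O(k^{-N})$ locally uniformly. Cauchy's estimates on the discs
of Lemma \ref{lem:rough} give $\Pi_k(y,y)=O(k^{1+\ell})$ in $C^{2\ell}$. For
$N=\ell+1$, interpolation on a small closed disc then gives
\[
\|\mathcal R_N\|_{C^\ell}^2
\le C\|\mathcal R_N\|_{C^0}\|\mathcal R_N\|_{C^{2\ell}}=O(1).
\]
Hence $k^{-1}\Pi_k(y,y)=c_0+O(k^{-1})$ in every $C^\ell$. Since $c_0>0$, the
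function $ku_k-\ln k$ is bounded in every $C^\ell$.
\end{proof}

\appendix
\section{The model operator}\label{sec:model}

Let $P$ be a real homogeneous polynomial of degree $r\geq2$ on $\CC$ such that
$Q=P_{\zeta\bar\zeta}$ is non-negative and not identically zero. Put
\[
D=\partial_{\bar\zeta}+\tfrac12P_{\bar\zeta},\qquad
D^*=-\partial_\zeta+\tfrac12P_\zeta ,
\]
and let $\beta$ be as in Section \ref{sec:exp}. Much finer estimates for such
operators are due to Christ \cite{Christ}. We prove what we need directly, using
Agmon's method of weights \cite{Agmon}.

\begin{prop}\label{prop:model}
\textup{(a)} The operator $DD^*$ is a bijection of the Schwartz space
$\mathcal S(\CC)$. \textup{(b)} The function $\beta e^{P/2}$ does not belong to
$D^*\mathcal S(\CC)$.
\end{prop}

\begin{proof}
(a) We first show that
\begin{equation}\label{eq:coercive}
\|v\|\le C\|D^*v\|,\qquad v\in\mathcal S(\CC).
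\end{equation}
From $[D,D^*]=Q$ we get $\|D^*v\|^2=\|Dv\|^2+\int Q|v|^2dA$. Write
$\zeta=x_1+ix_2$ and rotate so that $a=Q(1)>0$. On each horizontal line $Q/a$ is
a monic polynomial in $x_1$ of degree $r-2$. A point of the line where $Q<a$
lies within distance one of a complex root, so these points have measure at most
$2(r-2)$. Moreover $D-D^*=\partial_{x_1}+\frac i2P_{x_2}$, which gives
$\sup|v|^2\le2\int|v|\,|(D-D^*)v|\,dx_1$ on each line. Splitting the plane into
$\{Q\ge a\}$ and $\{Q<a\}$, and using $\|Dv\|\le\|D^*v\|$, we obtain
\[
\|v\|^2\le a^{-1}\|D^*v\|^2+8(r-2)\|v\|\,\|D^*v\| .
\]
This proves \eqref{eq:coercive}, and with it injectivity.

Let $\mathcal V\subset L^2$ be the completion of $C_c^\infty(\CC)$ in the norm
$\|D^*v\|$. Given $h\in\mathcal S(\CC)$, the Riesz theorem provides
$v\in\mathcal V$ with $\langle D^*v,D^*u\rangle=\langle h,u\rangle$ for all
$u\in\mathcal V$. In particular $DD^*v=h$. The weight
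$\mu=\min\{(R+|\zeta|)^N,T\}$ is bounded and Lipschitz, so multiplication by it
preserves $\mathcal V$. Taking $u=\mu^2v$ gives
\[
\|D^*(\mu v)\|^2=\operatorname{Re}\langle h,\mu^2v\rangle+\|\mu_\zeta v\|^2
\le\|\mu h\|\,\|\mu v\|+(N/R)^2\|\mu v\|^2 .
\]
For $R$ large in terms of $N$, \eqref{eq:coercive} yields
$\|\mu v\|\le C\|\mu h\|$. Letting $T\to\infty$ shows that
$(1+|\zeta|)^Nv\in L^2$ for every $N$.

Now $DD^*$ is $-\frac14\Delta$ plus lower order terms with polynomial
coefficients. When the disc of radius $(1+|\zeta_0|)^{-r}$ about $\zeta_0$ is
rescaled to unit size, the equation has coefficients bounded in every $C^\ell$,
uniformly in $\zeta_0$. Interior elliptic estimates therefore lose only powers
of $1+|\zeta_0|$, and $v\in\mathcal S(\CC)$.

(b) Suppose $\beta e^{P/2}=-D^*v$ with $v\in\mathcal S(\CC)$. Then
$V=e^{-P/2}\bar v$ solves $\partial_{\bar\zeta}V=\beta$. So does
$V_0=\beta*\frac1{\pi\zeta}$, which equals $\frac1{\pi\zeta}$ for large
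$|\zeta|$ because $\beta$ is radial. Thus $H=\frac1\pi+\zeta(V-V_0)$ is entire,
with $H(0)\ne0$, and $H=\zeta V$ for large $|\zeta|$. The subharmonic function
$\log|H|+P/2$ is finite at the origin. For large $|\zeta|$ it equals
$\log|\zeta v|$, which tends to $-\infty$. This contradicts the maximum
principle.
\end{proof}

\end{document}
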